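\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teor}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Lc}{\mathrel{\mathscr{L}}}
\newcommand{\Rc}{\mathrel{\mathscr{R}}}
\newcommand{\leR}{\leq_{\mathscr{R}}}
\newcommand{\HSP}{\mathsf{HS_rP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\ia}{\mathsf{a}}
\newcommand{\ib}{\mathsf{b}}
\newcommand{\id}{\mathsf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ev}{ev}

\title[No Birkhoff-type theorem for e-varieties]{There is no Birkhoff-type theorem for the e-varieties of regular semigroups}
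\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An e-variety is a class of regular semigroups closed under homomorphic images ($\mathsf H$), regular subsemigroups ($\mathsf{S_r}$) and direct products ($\mathsf P$). Birkhoff's theorems have analogues for the e-varieties of $E$-solid semigroups and of locally inverse semigroups. We prove that they cannot be extended to all e-varieties. There is no countable set of laws, of any kind, whose subsets define exactly the e-varieties. The lattice of e-varieties is not dually algebraic, so it is not dual to the lattice of invariant congruences of any `free object'. The e-variety generated by a class is reached after countably many iterations of $\HSP$, but no countable ordinal bounds the number of iterations, and no integer bounds it for finite generators. We prove also that, for $S$ finite, the weakly finitely generated members of $\HSP(S)$ are finite, whereas the e-variety generated by the full transformation monoid on seven points contains an infinite semigroup weakly generated by one element.
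\end{abstract}

\maketitle

\section{Introduction}

Two elements $s$ and $s'$ of a semigroup are \emph{inverses} of each other if $ss's=s$ and $s'ss'=s'$, and the semigroup is \emph{regular} if each of its elements has an inverse. Regularity passes to homomorphic images and direct products, but not to subsemigroups. This led Hall \cite{hall}, and Ka\v{d}ourek and Szendrei \cite{ks1} in the orthodox case, to study \emph{e-varieties}: the nonempty classes of regular semigroups closed under the operators $\mathsf H$, $\mathsf{S_r}$ and $\mathsf P$ of taking homomorphic images, regular subsemigroups and direct products.

A basic goal of this theory has been to recover the three results of Birkhoff on which the theory of varieties of algebras rests:
\begin{itemize}
\item[(B1)] the varieties are exactly the classes defined by sets of identities;
\item[(B2)] their lattice is dual to the lattice of fully invariant congruences on a free algebra;
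\item[(B3)] the variety generated by a class $\bK$ is $\mathsf{HSP}(\bK)$.
\end{itemize}
Half of (B1) holds in general. Hall \cite{hall} showed that each e-variety is determined by identities in which a unary operation selects inverses, and Higgins and Jackson \cite{hj} gave an alternative description by systems of equations. In both approaches, however, a set of laws may define a class that is not an e-variety.

Complete analogues of (B1)--(B3), based on bifree objects and biidentities, were obtained for regular $E$-solid semigroups and for locally inverse semigroups \cite{au,ks1,ks2,yeh}. Yeh \cite{yeh} proved that no other e-variety has bifree objects on two or more generators. Trifree objects later carried part of the theory to locally orthodox and locally $E$-solid semigroups \cite{kad,ct,hy}, but the general problem remained open.

Oliveira \cite{ol1} returned to it from a new direction. A regular semigroup is \emph{weakly generated} by a subset $X$ if none of its proper regular subsemigroups contains $X$. He constructed a universal regular semigroup weakly generated by a set of idempotents \cite{ol1}, and another one weakly generated by a single element \cite{ol2}. In \cite[Section 8]{ol1} he asked whether objects of this kind could support a Birkhoff-type theorem for all e-varieties.

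The main result of this paper is that no such theorem exists. The obstruction does not depend on the choice of free object or on the meaning given to `satisfying an identity'. We show that there is no countable family of e-varieties of which every e-variety is an intersection (Theorem \ref{nolaws}). This rules out (B1) for every countable stock of laws. We show also that the lattice of e-varieties violates an infinite distributive law which would follow from (B2) (Theorem \ref{nolattice}). As for (B3), iterating $\HSP$ reaches the generated e-variety at some countable ordinal, and this bound is the best possible (Theorem \ref{nohsp}).

The failure of (B3) occurs already for the most familiar finite regular semigroups. We prove that, if $S$ is finite, then every weakly finitely generated member of $\HSP(S)$ is finite (Theorem \ref{finite}). In contrast, the e-variety generated by a full transformation monoid of finite degree at least $7$ contains an infinite semigroup weakly generated by one element (Theorem \ref{ladder}).

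Behind the negative results is a phenomenon displayed in \cite[Example 1]{ol1}: a product can acquire new inverses in a homomorphic image, and the image then has new regular subsemigroups. Passing to such a subsemigroup may allow a further collapse, which creates further inverses, and so on. We arrange for this process to run along an arbitrary countable linear order $I$. The outcome is a fixed finite regular monoid $T$ and regular monoids $S_I$ such that $T$ belongs to the e-variety generated by $S_I$ if and only if $I$ is well ordered.

The paper is organized as follows. Section 2 collects notation and the results we quote. Section 3 contains the finiteness theorem, and Section 4 the infinite weakly generated semigroup. The remaining sections are independent of these two. In Section 5 we introduce a family of laws, together with a construction that lets us test them under a single substitution. The monoids $S_I$ are built in Section 6, and the main theorems are deduced in Section 7. We close with some open questions.

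\section{Preliminaries}

Mappings act on the right, and $\N=\{1,2,\dots\}$. We denote by $V(s)$ the set of inverses of $s$, by $\mathscr L$, $\mathscr R$, $\mathscr D$, $\mathscr J$ the Green relations, and by $\PT_n$ the regular monoid of all partial mappings on $n$ points. The empty mapping is denoted by $0$. If $e$ is an idempotent of a regular semigroup $R$, then $eRe$ is a regular monoid. An element that is $\mathscr D$-related to a regular element is regular.

As usual, $a\leR b$ means that $a\in bR^1$. For any $b'\in V(b)$, this is equivalent to $a=bb'a$. Hence, for regular semigroups, $\leR$ is preserved by homomorphisms, is computed coordinatewise in direct products, and has the same meaning in a regular subsemigroup as in the whole semigroup. It is also compatible with multiplication on the left.

We shall use four classical results.
\begin{itemize}
\item (Mal'cev \cite[Section V.2]{bs}.) A class of algebras containing a trivial algebra and closed under isomorphisms, subalgebras, direct products and ultraproducts is defined by quasi-identities.
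\item (Keisler--Shelah \cite[Section 6.1]{ck}.) If a class is closed under isomorphisms and ultraproducts, and its complement is closed under ultrapowers, then it is defined by first-order sentences.
\item (Lusin--Sierpi\'nski \cite[Section 27]{ke}.) In the space of linear orders on $\N$, a closed subspace of $2^{\N\times\N}$, the well orders do not form a Borel set.
\item (Thue \cite[Chapter 2]{lo}.) There is an infinite sequence on three letters that is square-free, that is, it has no nonempty factor $ww$.
\end{itemize}
Ultraproducts are homomorphic images of direct products, and a semigroup embeds in each of its ultrapowers. So, by the second result, every e-variety is defined by first-order sentences.

Let $\ev(\bK)$ be the e-variety generated by a nonempty class $\bK$ of regular semigroups. Set $\bK_0=\bK$ and
$$\bK_\alpha=\HSP\Big(\bigcup_{\beta<\alpha}\bK_\beta\Big)$$
for each ordinal $\alpha>0$. These classes form an ascending chain inside $\ev(\bK)$, and they are closed under $\mathsf H$ and $\mathsf P$ for $\alpha>0$.

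\begin{prop}\label{countable}
$\ev(\bK)=\bK_\alpha$ for some countable ordinal $\alpha$.
\end{prop}

\begin{proof}
For $\beta>0$, let $\mathbf Q_\beta$ be the class of semigroups embeddable in members of $\bK_\beta$. It is defined by quasi-identities by Mal'cev's theorem. There are only countably many quasi-identities, so $\mathbf Q_\beta=\mathbf Q_{\beta+1}$ for some countable $\beta>0$. Now $\bK_{\beta+1}$ consists of the homomorphic images of the regular members of $\mathbf Q_\beta$. Thus $\bK_{\beta+1}=\bK_{\beta+2}$, and this class is an e-variety.
\end{proof}

\section{Regular subsemigroups of powers of a finite semigroup}

In this section $S$ is a finite semigroup, $R$ is a regular subsemigroup of a power $S^\Lambda$, and $X$ is a finite nonempty subset of $R$. Our goal is to find a finite regular subsemigroup of $R$ containing $X$. Finitely generated subsemigroups of $S^\Lambda$ are finite, but adding inverses creates new products, which need inverses in turn. We must organize this process so that it stops.

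Adjoin a new identity to $S$, and the corresponding constant tuple $1$ to $R$. It is enough to find a finite regular submonoid containing $X$, since $1$ can be removed afterwards. The \emph{height} of $a\in R$ is the function $h_a:\Lambda\to\N$ given by $h_a(i)=|Sa(i)S|$. Heights are ordered pointwise, and $h_{uav}\leq h_a$. Comparable $\mathscr J$-related idempotents of a finite semigroup are equal. Therefore, for idempotents $e,f\in R$,
\begin{equation}\label{stable}
f=efe\ \text{ and }\ h_f(i)=h_e(i)\quad\Longrightarrow\quad f(i)=e(i).
\end{equation}

We define recursively finite submonoids $U_n$ of $R$ and sets $E_n$ of idempotents of $U_n$. Let $U_0$ be the submonoid generated by $X$, and let $E_0=\{1\}$. For each triple $(e,m,f)$ with $e,f\in E_n$ and $m\in eU_nf$, choose $m'\in V(m)\cap fRe$. This is possible because $fV(m)e\subseteq V(m)$. Draw an arrow from $e$ to $f$ labelled $m$, and an opposite arrow from $f$ to $e$ labelled $m'$. These are the \emph{arrows of stage $n$}. If an arrow has label $x$, we write $x'$ for the label of its opposite. Note that $h_x=h_{x'}=h_{xx'}$.

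An arrow with label $x$ is \emph{low} if $h_x<h_g$ for some $g\in E_n$, and it is \emph{high} otherwise. A high arrow from $e$ to $f$ has $h_x=h_e=h_f$, and so $xx'=e$ and $x'x=f$ by \eqref{stable}. Let $U_{n+1}$ be generated by $U_n$ and all the labels, and set
$$E_{n+1}=\{xx'\mid x \text{ labels a low arrow of stage } n\}.$$
By construction,
\begin{equation}\label{descent}
\text{for each } e\in E_{n+1} \text{ there is } g\in E_n \text{ with } h_e<h_g.
\end{equation}

\begin{lem}\label{invariants}
For each $n\geq0$:
\begin{itemize}
\item[$(i)$] the elements of $U_n\setminus U_nE_nU_n$ are regular in $U_n$;
\item[$(ii)$] if $e\in E_n$, then each element of $U_ne$ is $\mathscr L$-related in $U_n$ to an element of $E_nU_ne$, and each element of $eU_n$ is $\mathscr R$-related in $U_n$ to an element of $eU_nE_n$.
\end{itemize}
\end{lem}

\begin{proof}
Both statements are trivial for $n=0$. Assume them for $n$. The \emph{value} of a nonempty path of arrows of stage $n$ is the product of its labels.

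$(i)$. Let $w\in U_{n+1}$. We may assume that $w\notin U_n\setminus U_nE_nU_n$. Then $w$ is a product of elements of $U_n$ and of at least one label. A factor $u\in U_n$ that lies between two labels can be replaced by a label $fue$ with $e,f\in E_n$. Hence $w=u\pi v$, where $u,v\in U_n$ and $\pi$ is the value of a path, say from $e$ to $f$. By $(ii)$, we have $ue\Lc m_1$ and $fv\Rc m_2$, where $m_1$ labels an arrow ending at $e$ and $m_2$ labels an arrow starting at $f$. So, in $U_{n+1}$,
$$w\Lc m_1\pi v\Rc m_1\pi m_2,$$
and $m_1\pi m_2$ is the value of a path. If all arrows of this path are high, the opposite path provides an inverse, and $w$ is regular. Otherwise $m_1\pi m_2$, and hence $w$, belongs to $U_{n+1}E_{n+1}U_{n+1}$.

$(ii)$. Let $g=xx'\in E_{n+1}$ and $w\in U_{n+1}g$. As above, $w=wxx'$ is $\mathscr L$-related to the value of a path ending with the low arrows $x$ and $x'$. If $y$ labels a high arrow ending at $f$ and $r\in fU_{n+1}$, then $y'yr=r$, and so $yr\Lc r$. Thus we can delete the initial high arrows of the path. Its first label then satisfies $y=yy'y\in E_{n+1}U_{n+1}$, and its value lies in $E_{n+1}U_{n+1}g$. The other half is dual.
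\end{proof}

\begin{lem}\label{stops}
$E_n=\emptyset$ for some $n$.
\end{lem}

\begin{proof}
Suppose not. We prove the following statement by descending induction on $k=|S|,\dots,0$.
\begin{quote}
There are $Y\subseteq\Lambda$, $\eta:Y\to\N$ and $n_0$ with the following property, where $\Phi=\{a\in R\mid h_a\geq\eta \text{ on } Y\}$. For all $n\geq n_0$, the set $E_n\cap\Phi$ is nonempty, and each of its elements $e$ has $h_e=\eta$ on $Y$ and $h_e\leq k$ outside $Y$.
\end{quote}
For $k=|S|$ take $Y=\emptyset$. For $k=0$ the statement forces $Y=\Lambda$, and then it contradicts \eqref{descent}. So it remains to pass from $k\geq1$ to $k-1$. Observe that $\Phi$ contains all factors of its elements.

For $i,j\in\Lambda\setminus Y$, write $i\sim j$ if $u(i)=u(j)$ for all $u\in U_{n_0}$. This equivalence has finitely many classes. We claim that, for $i\sim j$ and $n\geq n_0$,
$$a\in U_n\cap\Phi\ \text{ and }\ h_a(i)\geq k\quad\Longrightarrow\quad a(i)=a(j).$$
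This is clear for $n=n_0$. The hypotheses pass to factors, so to go from $n$ to $n+1$ we need only consider the case where $a$ is the inverse $m'$ chosen for a triple $(e,m,f)$ of stage $n$. The elements $e,m,f\in U_n$ are factors of $m'$, so each of them has the same entry at $i$ and at $j$. Further, $h_m(i)\geq k$, while $h_e(i)\leq k$ and $h_f(i)\leq k$. By \eqref{stable}, the equalities $mm'=e$ and $m'm=f$ hold at both $i$ and $j$. Therefore
$$m'(i)=m'(i)e(j)=m'(i)m(i)m'(j)=f(j)m'(j)=m'(j),$$
and the claim is proved.

Consequently, the sets $Z(e)=\{i\notin Y\mid h_e(i)=k\}$, for $e\in E_n\cap\Phi$ and $n\geq n_0$, are unions of $\sim$-classes. There are finitely many of them. Let $Z$ be maximal among those that occur for infinitely many $n$. Extend $\eta$ to $Y\cup Z$ with value $k$ on $Z$, and let $\Phi'\subseteq\Phi$ be the corresponding set. Then $E_n\cap\Phi'$ is nonempty for infinitely many $n$, and hence for all $n$ by \eqref{descent}. For $n$ large, the maximality of $Z$ gives $Z(e)=Z$ for all $e\in E_n\cap\Phi'$. This is the statement for $k-1$.
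\end{proof}

\begin{teor}\label{finite}
Let $S$ be a finite semigroup. Each finite subset of a member of $\HSP(S)$ is contained in a finite regular subsemigroup. In particular, the members of $\HSP(S)$ weakly generated by finite sets are finite.
\end{teor}

\begin{proof}
If $E_n=\emptyset$, then $U_n$ is regular by Lemma \ref{invariants}.$(i)$. So Lemma \ref{stops} proves the result for $\mathsf{S_rP}(S)$, and the property passes to homomorphic images.
\end{proof}

\section{An infinite semigroup weakly generated by one element}

We now show that one more application of $\mathsf{S_r}$ destroys the conclusion of Theorem \ref{finite}. The normal forms used here follow the pattern of the mountains of \cite{ol1} and of the polycyclic monoids \cite{np}.

Consider the directed graph with vertices $A_j$ and $B_j$, for $j\in\N$, and with the following edges of \emph{level} $j$:
$$a_j,b_j':A_j\to B_j,\qquad a_j',b_j:B_j\to A_j,$$
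$$c_j:A_j\to A_{j+1},\qquad d_j:A_{j+1}\to A_j.$$
Paths are composed from left to right, and $1$ denotes an empty path. Two paths are \emph{equivalent} if they are equal modulo the relations
\begin{equation}\label{rels}
a_j'a_j=1,\quad b_jb_j'=1,\quad d_ja_jb_jc_j=1,\quad d_jc_j=a_{j+1}b_{j+1}.
\end{equation}
We call $b_ja_j$, $a_j'b_j'$, $a_j'c_j$ and $d_jb_j'$ the \emph{null pairs} of level $j$.

\begin{lem}\label{normal}
Each path is equivalent either to a path containing a null pair, or to a product $uv$ such that $u^*u$ and $vv^*$ are equivalent to $1$ for some paths $u^*$ and $v^*$.
\end{lem}

\begin{proof}
Regard $(b_jc_j)$ and $(d_ja_j)$ as additional letters. Call $a_j$, $b_j'$, $c_j$, $(b_jc_j)$ \emph{descending}, and $a_j'$, $b_j$, $d_j$, $(d_ja_j)$ \emph{ascending}. By \eqref{rels}, descending letters have left inverses and ascending letters have right inverses.

At each level there are ten ways in which an ascending letter can be followed by a descending one. Four of them are null pairs. The products $a_j'a_j$, $b_jb_j'$ and $(d_ja_j)(b_jc_j)$ can be deleted, and $b_jc_j$ and $d_ja_j$ can be replaced by single letters. Finally, $d_jc_j$ can be replaced by $a_{j+1}b_{j+1}$. This last replacement keeps the length and decreases the number of pairs in which an ascending letter precedes a descending one. So, unless a null pair appears, we end with descending letters followed by ascending letters.
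\end{proof}

A \emph{representation} assigns nonempty sets to the vertices and partial mappings to the edges so that \eqref{rels} holds. A path of the second kind in Lemma \ref{normal} gives a nonempty mapping in every representation, because $u^*(uv)v^*$ gives an identity mapping.

Our first representation $\psi$ assigns to every vertex the set of infinite sequences $w$ on $\{0,1,2\}$. The mappings do not depend on the level, so we omit the subscripts:
$$\begin{array}{lll}
d:w\mapsto 0w,\qquad & b:w\mapsto 1w,\qquad & a':w\mapsto 2w,\\[.1cm]
a:0w\mapsto w,\ 2w\mapsto w,\qquad & b':1w\mapsto w, & c:1w\mapsto w,\ 0w\mapsto (w)ab.
\end{array}$$
They are undefined elsewhere, and $c$ is defined at $0w$ only if $a$ is defined at $w$. We have
\begin{equation}\label{model}
a'a=bb'=da=bc=1,\quad dc=ab,\quad ba=a'b'=a'c=db'=0.
\end{equation}
Thus $\psi$ is a representation in which all null pairs vanish.

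Next, for each $k\in\N$, we define a finite representation $\phi_k$.
\begin{itemize}
\item $A_k=\{0,1,2\}$, while $B_k$ and all $A_j$ and $B_j$ with $j>k$ are singletons. The mappings of level $j>k$ are total.
\item The mappings $a_k$, $b_k'$, $c_k$ have domains $\{0,2\}$, $\{1\}$, $\{0,1\}$, and the mappings $d_k$, $b_k$, $a_k'$ have values $0$, $1$, $2$, respectively.
\item For $j<k$, let $A_j=B_j=\{0,1,2\}\times\{0,1\}$, $a_j=a_j'=1$ and $b_j=b_j'=\pi$, where $\pi$ changes the second coordinate.
\item For $j<k-1$, let $d_j=1$ and $c_j=\pi$. If $k>1$, let
$$d_{k-1}:x\mapsto(x,0),\qquad c_{k-1}:(x,1)\mapsto x,\ (x,0)\mapsto xa_kb_k.$$
\end{itemize}
The relations \eqref{rels} hold by inspection, and the null pairs of level $k$ vanish in $\phi_k$. So, by Lemma \ref{normal}, every path $w$ satisfies
\begin{equation}\label{zeros}
w\psi=0\quad\Longleftrightarrow\quad w\phi_k=0\ \text{ for some } k.
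\end{equation}

Let $F$ be the monoid of closed paths at $A_1$, and let $Z$ be its ideal $\{w\mid w\psi=0\}$. Let $\theta$ be the syntactic congruence of $Z$. Thus $w\mathrel\theta w'$ means that $uwv\in Z\Leftrightarrow uw'v\in Z$ for all $u,v\in F$.

\begin{lem}\label{inhsp}
$F/\theta\in\HSP(\PT_6)$.
\end{lem}

\begin{proof}
Together, the $\phi_k$ give a semigroup homomorphism $\phi:F\to\PT_6^{\,\N}$. The tuples with a zero coordinate form an ideal $J$ of $\PT_6^{\,\N}$, which is regular, and $J\phi^{-1}=Z$ by \eqref{zeros}. If $w\in F\setminus Z$, then $w$ is equivalent to a product $uv$ as in Lemma \ref{normal}, and $w(v^*u^*)w$ is equivalent to $w$. Hence $R=F\phi\cup J$ is a regular subsemigroup. Since $J\phi^{-1}=Z$, the kernel of $\phi$ is contained in $\theta$. Sending $w\phi$ to $w\theta$, and all of $J$ to the zero class $Z$, we obtain a homomorphism from $R$ onto $F/\theta$.
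\end{proof}

Let $L$ consist of $0$ and of the mappings $uv$ with $u\in\{a,c\}^n$, $v\in\{b,d\}^n$ and $n\geq1$. We call $n$ the \emph{depth} of this expression, and we give depth $0$ to the identity mapping in $L^1$. The relations $da=bc=1$, $ba=0$ and $dc=ab$ show that $L$ is a semigroup. It is regular: $u^*u=1=vv^*$ for suitable $u^*\in\{b,d\}^n$ and $v^*\in\{a,c\}^n$, and then $v^*u^*$ is an inverse of $uv$.

\begin{lem}\label{embeds}
$L$ is infinite and embeds in $F/\theta$.
\end{lem}

\begin{proof}
Since $bc=da=1$, each of $a,b',c$ is the image under $\psi$ of a path from $A_j$ to $A_{j+1}$, and each of $a',b,d$ is the image of a path from $A_{j+1}$ to $A_j$. Hence $F\psi$ contains $\{a,b',c\}^n\{a',b,d\}^n$ for all $n$, and so it contains $L$. The kernel of $\psi$ on $F$ is contained in $\theta$, which gives a homomorphism $F\psi\to F/\theta$. We show that it separates distinct expressions.

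Let $x=uv$ have depth $n\geq0$, and let $y$ be either $0$ or a different expression of depth at least $n$. Obtain $u^\circ$ by reversing $u$ and replacing $a,c$ with $a',b$. Obtain $v^\circ$ by reversing $v$ and replacing $b,d$ with $b',a$. By \eqref{model}, $u^\circ xv^\circ=1$, while $u^\circ yv^\circ$ is $0$ or reduces to an expression of positive depth. Since $ba=a'c=0$, there is $r\in\{a',b\}$ with $ru^\circ yv^\circ=0$. Now multiply by $a^{n+1}ru^\circ\in F\psi$ on the left and by $v^\circ d^n\in F\psi$ on the right. This sends $y$ to $0$, and $x$ to $a^{n+1}rd^n\neq0$.
\end{proof}

\begin{lem}\label{weakly}
$L$ is weakly generated by $p=ab$.
\end{lem}

\begin{proof}
If $x\in L^1$ and $pxp=p$, then $bxa=d(pxp)c=1$. Thus $x\neq0,1$, and we can write $x=x_1wx_2$ with $x_1\in\{a,c\}$, $x_2\in\{b,d\}$ and $w\in L^1$. As $ba=0$, we must have $x_1=c$ and $x_2=d$, and then $w=1$. So $s=cd$ is the only inverse of $p$.

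Let $U$ be a regular subsemigroup of $L^1$ containing $p$. Then $U$ contains $s$, the idempotent $e=ps=ad$, and the element $ps^2=apd$. The mapping $w\mapsto awd$ is an isomorphism from $L^1$ onto $eL^1e$, and $U\cap eL^1e=eUe$ is regular. Therefore
$$U'=\{w\in L^1\mid awd\in U\}$$
is a regular subsemigroup containing $1$ and $p$.

We now prove, by induction on $n\geq1$, that every such $U$ contains all elements of depth $n$. These elements are $awd$, $s(awd)$, $(awd)p$ and $s(awd)p$, with $w$ of depth $n-1$. We have $w\in U'$, either because $w=1$ or by the induction hypothesis applied to $U'$. So all four belong to $U$. Finally, $0=p^2\in U$.
\end{proof}

\begin{teor}\label{ladder}
Let $S$ be a finite regular semigroup containing a copy of $\PT_6$. Then $\ev(S)$ contains an infinite semigroup weakly generated by one element, and $\HSP(S)$ is not an e-variety. This applies to the full transformation monoids of finite degree at least $7$, and to the full matrix monoids of degree at least $6$ over finite fields.
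\end{teor}

\begin{proof}
By the three previous lemmas, $L\in\ev(S)$ is infinite and weakly generated by one element. By Theorem \ref{finite}, $L\notin\HSP(S)$.
\end{proof}

\section{Frames and marked monoids}

From now on we fix a prime $q>3\cdot10^6$, the additive group $G=\mathbb Z/q\mathbb Z$, and its subset
$$\Delta=\{0,1,3,10,10^2,\dots,10^6\}.$$
We fix also a square-free sequence $k_1k_2k_3\cdots$ with $k_1=3$ and $k_i\in\{4,5,6\}$ for $i\geq2$. Let $\bB$ be the e-variety of all regular semigroups satisfying $x^q=x^{2q}$.

\subsection{The classes $\bL_j$ and $\bA_{i,j}$}

A \emph{frame} of a semigroup $R$ is a pair $(x,e)$ of elements such that
$$x^{q+1}=x\quad\text{ and }\quad e=e^2=x^qe=ex^q.$$
Then $x$ generates a group of order $1$ or $q$, so $e_g=ex^ge$ is defined for each $g\in G$, and $e_0=e$. To a frame we associate the following elements of $eRe$:
$$p=e_3,\qquad z=e_1p,\qquad t_k=e_{10^k}\quad(2\leq k\leq6),$$
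$$u_0=t_2\,e_{10}\,p,\qquad u_i=t_{k_1}\cdots t_{k_i}\,e_{10}\,p\quad(i\geq1).$$
Note that $z$ and all the $u_i$ end with $p$. For $i,j\geq0$, let $\bL_j$ and $\bA_{i,j}$ be the classes of all $R\in\bB$ in which every frame satisfies, respectively,
\begin{align*}
&z\leR zsu_j &&\text{for all } s\in V(p)\cap eRe; \tag{$L_j$}\\
&u_isyzs\leR u_isyzs\,u_j &&\text{for all } s,y\in eRe \text{ with } sps=s. \tag{$A_{i,j}$}
\end{align*}
The premise $sps=s$ can be lifted along a surjective homomorphism, whereas the premise $s\in V(p)$ in general cannot. This difference is reflected in the next lemma.

\begin{lem}\label{laws}
For all $i,j\geq0$:
\begin{itemize}
\item[$(i)$] $\bL_j$ is closed under $\mathsf{S_r}$ and $\mathsf P$;
\item[$(ii)$] $\bA_{i,j}$ is an e-variety;
\item[$(iii)$] $\mathsf H(\bL_i\cap\bA_{i,j})\subseteq\bL_j$.
\end{itemize}
\end{lem}

\begin{proof}
Both classes are closed under $\mathsf{S_r}$ and $\mathsf P$ by the properties of $\leR$ recalled in Section 2. Let $r\mapsto\bar r$ be a homomorphism from $R\in\bB$ onto $\bar R$. Each frame of $\bar R$ lifts to a frame of $R$: if $x_1$ and $f$ are preimages of its two entries, take $x=x_1^{q+1}$ and $e=(x^qfx^q)^q$. Suppose next that $s_0\in eRe$ and $\bar s_0\bar p\bar s_0=\bar s_0$. Then $s=s_0(ps_0)^{2q-1}$ satisfies $sps=s$ and $\bar s=\bar s_0$. So every instance of $(A_{i,j})$ in $\bar R$ is the image of an instance in $R$, which proves $(ii)$.

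For $(iii)$, let $R\in\bL_i\cap\bA_{i,j}$, and consider an instance of $(L_j)$ in $\bar R$. Lift it as above, so that $sps=s$ and $\bar p\bar s\bar p=\bar p$. Choose $s_1\in V(p)\cap eRe$. By $(L_i)$ and the regularity of $z$, there is $y\in eRe$ such that $z=zs_1u_iyz$. Set $w=u_is(py)zs$. Then $w\leR wu_j$ by $(A_{i,j})$. Since $u_i$ ends with $p$, we have $\bar u_i\bar s\bar p=\bar u_i$, and so
$$\bar z\bar s_1\bar w=\bar z\bar s_1\bar u_i\bar y\bar z\bar s=\bar z\bar s.$$
Multiplying $\bar w\leR\bar w\bar u_j$ on the left by $\bar z\bar s_1$, we get $\bar z\bar s\leR\bar z\bar s\bar u_j$. Finally, $\bar z=\bar z\bar s\bar p\leR\bar z\bar s$.
\end{proof}

Thus a law $(L_j)$ survives a homomorphism at the cost of another law $(L_i)$. An infinite supply of such laws sustains itself.

\begin{cor}\label{sequence}
For any sequence $i_1,i_2,\dots$ of nonnegative integers, the class $\bigcap_{n\geq1}(\bL_{i_n}\cap\bA_{i_{n+1},i_n})$ is an e-variety.
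\end{cor}

\subsection{The monoid $\wh M$}

A \emph{marked monoid} is a monoid $M$ with a zero $0\neq1$, together with elements $m_g$, for $g\in G$, such that $m_0=1$ and $m_g=0$ for $g\notin\Delta$. Submonoids and homomorphisms of marked monoids are required to respect the marks, and direct products are marked coordinatewise.

Let $\wh M$ consist of a cyclic group of units $\{\sigma^g\mid g\in G\}$, a zero, and the triples $[g,v,h]$ with $g,h\in G$ and $v\in M\setminus\{0\}$. We read $[g,0,h]$ as $0$, and we set
$$\sigma^k[g,v,h]\sigma^l=[k+g,v,h+l],\qquad [g,v,h][g',w,h']=[g,vm_{h+g'}w,h'].$$
This is a Rees matrix semigroup over $M$ with a group of translations adjoined. If $M$ is regular, so is $\wh M$, since $[-h,v',-g]$ is an inverse of $[g,v,h]$ for $v'\in V(v)$.

\begin{lem}\label{functor}
Let $\bV$ be an e-variety. The class of regular marked monoids $M$ with $\wh M\in\bV$ is closed under homomorphic images, regular submonoids and direct products of marked monoids.
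\end{lem}

\begin{proof}
A homomorphism $M\to M'$ of marked monoids, applied to the middle entries, induces a homomorphism $\wh M\to\wh{M'}$. The latter is injective or surjective if the former is. The homomorphisms induced by the projections of a direct product $M=\prod M_\lambda$ embed $\wh M$ in $\prod\wh{M_\lambda}$.
\end{proof}

We call $M$ \emph{rigid} if it is regular, satisfies $x^3=x^4$, and $vm_3v=0$ for every idempotent $v\neq1$. The set $\Delta$ was chosen for the sake of the next result.

\begin{lem}\label{rigid}
Let $M$ be rigid. Then $\wh M\in\bB$. Further, $\wh M$ belongs to $\bL_j$ or to $\bA_{i,j}$ if and only if the corresponding condition holds when $eRe$ is read as $M$ and each $e_g$ as $m_g$.
\end{lem}

\begin{proof}
Since $[g,v,h]^{n+1}=[g,(vm_{h+g})^nv,h]$, the non-units of $\wh M$ satisfy $x^4=x^5$. Hence $\wh M\in\bB$. Call a frame \emph{standard} if it has the form $(\sigma,[-h,1,h])$. For such a frame, $v\mapsto[-h,v,h]$ is an isomorphism from $M$ onto $e\wh Me$ that sends $m_g$ to $e_g$. So it is enough to show that the other frames satisfy all conditions $(L_j)$ and $(A_{i,j})$.

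These conditions are trivial if $z=0$, and also if all the $e_g$ are units of $e\wh Me$. The latter happens when $x$ is idempotent and when $e=\sigma^0$. In the remaining case $x=\sigma^k$ with $k\neq0$, $e=[g,v,h]$, and $z\neq0$. Set $r=g+h$, so that
$$e_n=[g,vm_{r+kn}v,h].$$
As $e_0$, $e_1$ and $e_3$ are nonzero, $r$, $r+k$ and $r+3k$ are distinct elements of $\Delta$. Let $n_0,n_1,n_3$ be the integers in $[0,10^6]$ representing them. Then $2n_0+n_3=3n_1$ holds modulo $q$, and hence in $\mathbb Z$. Therefore $n_1<\max\{n_0,n_3\}\leq3n_1$. In $\Delta$ this forces $n_1=1$, and then $n_0=0$. So $r=0$ and $k=1$. Now $v$ is idempotent and $vm_3v\neq0$. Thus $v=1$ and the frame is standard.
\end{proof}

\section{The regular monoid $S_I$ of a linear order}

\subsection{Systems}

A \emph{system} $\Sigma$ consists of an inverse monoid $N$ with a zero $0\neq1$, a set $C$ of \emph{colours} containing a colour $\infty$, and the following \emph{named elements} of $N$:
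\begin{itemize}
\item elements $\tau_2,\dots,\tau_6$, and an element $\rho_c$ for each $c\in C$;
\item idempotents $\ep$ and $\delta\leq\ep$, and an idempotent $\ep_c\leq\ep$ for each $c\in C$.
\end{itemize}
A colour $c$ is \emph{full} if $\ep_c=\ep$. We require that some colour be full.

We associate a marked monoid $M(\Sigma)$ to $\Sigma$. Take left indices $\ia,\ib$, with $f_\ia=1$ and $f_\ib=\ep$. Take as right indices the colours and two further symbols $\ia,\id$, with $\ep_\ia=1$ and $\ep_\id=\delta$. For a right index $\kappa$ and a left index $\iota$, define $\langle\kappa,\iota\rangle$ by the table
$$\begin{array}{c|ccc}
 &\ \kappa=\ia\ &\ \kappa=\id\ &\ \kappa=c\in C\\ \hline
\iota=\ia & 1 & 0 & \rho_c\\
\iota=\ib & 0 & \delta & \ep_c
\end{array}$$
Then $M(\Sigma)$ consists of an identity, a zero, and the triples $(\iota,n,\kappa)$ with $0\neq n\in f_\iota N\ep_\kappa$. We read $(\iota,0,\kappa)$ as $0$, and the product is
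$$(\iota,n,\kappa)(\iota',n',\kappa')=(\iota,n\langle\kappa,\iota'\rangle n',\kappa').$$
The marks are
$$m_1=(\ia,\ep_\infty,\infty),\quad m_3=(\ib,\ep,\ia),\quad m_{10}=(\ia,\delta,\id),\quad m_{10^k}=(\ia,\tau_k,\ia)$$
for $2\leq k\leq6$. Reading $e_g$ as $m_g$, we get
$$p=(\ib,\ep,\ia),\qquad z=(\ia,\ep_\infty,\ia),\qquad u_i=(\ia,\ups_i,\ia),$$
where $\ups_0=\tau_2\delta$ and $\ups_i=\tau_{k_1}\cdots\tau_{k_i}\delta$ for $i\geq1$.

The monoid $M(\Sigma)$ is regular. Indeed, given $(\iota,n,\kappa)$, let $\iota'=\ia$ if $\kappa=\ia$, and $\iota'=\ib$ otherwise. Let $\kappa'=\ia$ if $\iota=\ia$, and let $\kappa'$ be a full colour otherwise. Then $\langle\kappa,\iota'\rangle=\ep_\kappa\leq f_{\iota'}$ and $\langle\kappa',\iota\rangle=f_\iota=\ep_{\kappa'}$, and so
\begin{equation}\label{inverse}
(\iota',n^{-1},\kappa')\in V\big((\iota,n,\kappa)\big).
\end{equation}

We write $S(\Sigma)$ for the regular monoid $\wh{M(\Sigma)}$. By Lemma \ref{functor}, $S(\Sigma')\in\ev(S(\Sigma))$ whenever a system $\Sigma'$ is obtained from $\Sigma$ by one of the following operations:
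\begin{itemize}
\item[(H)] applying a surjective homomorphism to $N$ and to its named elements;
\item[(S)] deleting a possibly empty set of colours, keeping $\infty$ and some full colour, and replacing $N$ by the inverse submonoid with zero generated by the remaining named elements.
\end{itemize}

A system is \emph{pointed} if $N$ satisfies $x^2=x^3$ and is an inverse monoid of partial injections, with the empty mapping as zero, on a set having a point $o$ such that:
\begin{itemize}
\item $\ep_\infty$ is the identity mapping on $\{o\}$, and $\delta$ is undefined at $o$;
\item each nonzero $\rho_c$ has domain $\{o\}$ and moves $o$.
\end{itemize}

\begin{lem}\label{criterion}
Let $\Sigma$ be a pointed system.
\begin{itemize}
\item[$(i)$] $S(\Sigma)\in\bL_j$ if and only if $\rho_c\ups_j\neq0$ for every full colour $c$.
\item[$(ii)$] $S(\Sigma)\in\bA_{i,j}$ if $\rho_c\ups_j\neq0$ for every colour $c$ with $\ups_i\ep_c\neq0$.
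\end{itemize}
\end{lem}

\begin{proof}
We check first that $M=M(\Sigma)$ is rigid. It satisfies $x^3=x^4$ because $N$ satisfies $x^2=x^3$. Suppose that $v=(\iota,n,\kappa)$ is an idempotent with $vpv\neq0$. Since $\langle\ia,\ib\rangle=0$, we have $\iota=\ia$ and $\kappa\neq\ia$. As $v^2=v$, the index $\kappa$ is a colour $c$ and $n\rho_cn=n$. Hence $n=\rho_c^{-1}$. But $\rho_c$ moves $o$, and so $vpv=(\ia,n^2,c)=0$, a contradiction. By Lemma \ref{rigid}, we may therefore work in $M$.

If $w\in M$ and $zw\neq0$, then $zw=(\ia,n,\kappa)$ where $n$ has domain $\{o\}$. Multiplying on the right by the inverse \eqref{inverse} gives $z$. So
\begin{equation}\label{back}
z\leR zw\quad\Longleftrightarrow\quad zw\neq0.
\end{equation}

Let $s\neq0$ satisfy $sps=s$. Then $s=(\ia,n,\kappa)$ with $\kappa\neq\ia$, and $sps=(\ia,n^2,\kappa)$. So $n$ is an idempotent and $n\leq\ep_\kappa$. If $zs\neq0$, then $n$ is defined at $o$. In that case $\kappa$ is a colour $c$, and
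$$zsu_j=(\ia,\rho_c\ups_j,\ia).$$
Further, $psp=(\ib,n,\ia)$. Thus the inverses of $p$ are exactly the triples $(\ia,\ep,c)$ with $c$ a full colour, and $(i)$ follows from \eqref{back}.

For $(ii)$, we may assume that $u_isyzs\neq0$. Then $zs\neq0$, so $s=(\ia,n,c)$ as above, and $u_is\neq0$ gives $\ups_i\ep_c\neq0$. By hypothesis $zsu_j\neq0$, whence $zs\leR z\leR zsu_j$. Multiplying on the left by $u_isy$, we obtain $(A_{i,j})$.
\end{proof}

\subsection{The systems of a linear order}

Let $I$ be either $\N$ or $\{1,\dots,n\}$, equipped with an arbitrary strict linear order $\prec$. Extend $\prec$ to $I\cup\{0,\infty\}$ by making $0$ the least and $\infty$ the greatest element.

For each $c\in I\cup\{0,\infty\}$ we define a system $\Sigma_c$. Its colours are the elements $b\succeq c$. Its monoid $N_c$ acts on the set
$$\Omega_c=\{o\}\cup\{(b,i)\mid c\preceq b\prec\infty,\ i\in I\cup\{0\}\},$$
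which we picture as one ray for each colour $b\neq\infty$, attached to $o$. As an inverse monoid with zero, $N_c$ is generated by the following named elements.
\begin{itemize}
\item $\rho_b:o\mapsto(b,0)$ for $b\neq\infty$, and $\rho_\infty=0$.
\item $\tau_k:(b,i-1)\mapsto(b,i)$ for all $b$ and all $i\in I$ with $k_i=k$. Here $i-1$ is the usual difference of integers. In particular, $\tau_2=0$.
\item $\delta$ is the identity mapping on $D=\{(b,i)\in\Omega_c\mid b\prec i\}$, and $\ep$ is the identity mapping on $\{o\}\cup D$.
\item For each colour $d$, $\ep_d$ is the identity mapping on $\{o\}\cup\{(b,i)\in D\mid d\preceq i\}$.
\end{itemize}
The colour $c$ is full in $\Sigma_c$. We set
$$S_I=S(\Sigma_0)\qquad\text{ and }\qquad T=S(\Sigma_\infty).$$
The monoid $S_I$ is countable, and it is finite if $I$ is finite. Since $\Omega_\infty=\{o\}$, the monoid $T$ is finite and does not depend on $I$.

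We shall need also a variant $\Sigma_0'$ of $\Sigma_0$. Add a point $o'$ to $\Omega_0$, redefine $\tau_2$ as $(0,0)\mapsto o'$, and add $o'$ to the domains of the identity mappings $\delta$, $\ep$ and $\ep_0$. The other generators are unchanged. Then $0$ is the only full colour. We set $S_I'=S(\Sigma_0')$.

The square-free sequence serves to bound the powers of elements, a device that goes back to Morse and Hedlund \cite{mh}.

\begin{lem}\label{pointed}
The systems $\Sigma_c$ and $\Sigma_0'$ are pointed.
\end{lem}

\begin{proof}
Only the identity $x^2=x^3$ needs proof. The mappings $\rho_b$ and $\tau_k$ label the edges of a tree on the underlying set, and the other generators are partial identities. So each nonzero element $n$ is a restriction of the mapping given by a freely reduced word $w$ in the $\rho_b^{\pm1}$ and $\tau_k^{\pm1}$. If $w$ is empty, then $n$ is idempotent.

Otherwise write $w=vw_0v^{-1}$ with $w_0$ nonempty and cyclically reduced. If $n^2\neq0$, then $w_0^2$ labels a path without backtracking in the tree, and such a path repeats no edge. Each $\rho_b$, and also $\tau_2$, labels at most one edge, so none of them occurs in $w_0$. Hence the path lies in a single ray, and $k_1k_2\cdots$ contains a square. This contradiction shows that $n^2=0$.
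\end{proof}

\begin{lem}\label{membership}
\begin{itemize}
\item[$(i)$] $T\notin\bL_j$ for all $j\geq0$.
\item[$(ii)$] $S_I,S_I'\in\bA_{i,j}$ if $i,j\in I$ and $i\prec j$, and also if $i\in\N\setminus I$.
\item[$(iii)$] $S_I\in\bL_j$ if $j\in I$ is not the least element of $I$.
\item[$(iv)$] $S_I'\in\bL_0\cap\bA_{0,j}$ for all $j\in I\cup\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
We apply Lemma \ref{criterion}. In $\Sigma_\infty$ the colour $\infty$ is full and $\rho_\infty=0$, which gives $(i)$.

Consider $\Sigma_0$ or $\Sigma_0'$. The letter $k_1$ occurs only once in our sequence. So $\ups_i=0$ for $i\in\N\setminus I$, while for $i\in I$ the mapping $\ups_i$ is $(b,0)\mapsto(b,i)$, defined exactly for $b\prec i$. Hence, for $i,j\in I$ and any colour $c$,
$$\ups_i\ep_c\neq0\ \Longleftrightarrow\ c\preceq i,\qquad\qquad \rho_c\ups_j\neq0\ \Longleftrightarrow\ c\prec j.$$
This proves $(ii)$. A full colour $c$ has $\ups_i\ep_c=\ups_i\neq0$, and so $c\preceq i$, for all $i\in I$. This proves $(iii)$. Finally, in $\Sigma_0'$ we have $\ups_0\ep_c\neq0$ only for $c=0$, and $\rho_0\ups_j\neq0$ for all $j\in I\cup\{0\}$. This proves $(iv)$.
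\end{proof}

The next lemma is the step that moves along the order. A direct product makes it work for successors and limits alike.

\begin{lem}\label{step}
If $c\in I\cup\{\infty\}$, then $S(\Sigma_c)\in\ev\{S(\Sigma_b)\mid b\prec c\}$.
\end{lem}

\begin{proof}
Let $\bV$ be the e-variety on the right, where $b$ may be $0$. Each named element of $N_c$ has a namesake in every $N_b$ with $b\prec c$, and so it determines a tuple in $\prod_{b\prec c}N_b$. Form a system $\Sigma^*$ with these tuples as named elements, with the colours of $\Sigma_c$, and with one new colour $*$ for which
$$\rho_*=(\rho_b)_{b\prec c}\qquad\text{ and }\qquad\ep_*=(\ep_b)_{b\prec c}.$$
Its monoid $N^*$ is the inverse monoid with zero generated by the named tuples. The colour $*$ is full because $b$ is full in $\Sigma_b$. The rule
$$(\iota,(n_b)_b,\kappa)\longmapsto\big((\iota,n_b,\kappa_b)\big)_b,$$
where $\kappa_b=b$ if $\kappa=*$ and $\kappa_b=\kappa$ otherwise, embeds the marked monoid $M(\Sigma^*)$ in $\prod_{b\prec c}M(\Sigma_b)$. Thus $S(\Sigma^*)\in\bV$ by Lemma \ref{functor}.

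Let $N^*$ act coordinatewise on $\prod_{b\prec c}\Omega_b$, an image being defined when it is defined in every coordinate. Let $\Omega^*$ consist of the constant tuples with value in $\Omega_c$ and of the tuples
$$x_i=\big((b,i)\big)_{b\prec c}\qquad(i\in I\cup\{0\}).$$
This set is invariant under the named elements and their inverses. So restricting the action to $\Omega^*$ is an operation (H).

The colour $c$ is full after this restriction. Indeed, $\ep$ and $\ep_c$ agree on the constant tuples because $c$ is full in $\Sigma_c$. If $\ep$ is defined at $x_i$, then $b\prec i$ for all $b\prec c$. This excludes $i\prec c$, as we could then take $b=i$. Hence $c\preceq i$, and $\ep_c$ is defined at $x_i$.

We can now delete the colour $*$ by (S). The constant tuples of $\Omega^*$ then form an invariant set, and restricting to it by (H) gives $\Sigma_c$.
\end{proof}

\begin{prop}\label{wellorder}
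$T\in\ev(S_I)$ if and only if $I$ is well ordered.
\end{prop}

\begin{proof}
If $I$ is well ordered, then Lemma \ref{step} and transfinite induction give $S(\Sigma_c)\in\ev(S_I)$ for all $c$, including $c=\infty$. Otherwise, choose $i_1\succ i_2\succ\cdots$ in $I$. By Lemma \ref{membership}, the e-variety of Corollary \ref{sequence} contains $S_I$ but not $T$.
\end{proof}

\section{The failure of Birkhoff's theorems}

We begin with (B1). No assumption is made below on what a law is, or on what it means to satisfy one.

\begin{teor}\label{nolaws}
There is no countable family of e-varieties such that every e-variety is the intersection of a subfamily. Consequently, there is no countable set of laws, with a satisfaction relation between regular semigroups and laws, for which the classes defined by sets of laws are exactly the e-varieties.
\end{teor}

\begin{proof}
The second statement follows from the first, applied to the classes defined by single laws.

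Let $I$ range over the space of linear orders on $\N$. We claim that, for each e-variety $\bV$, the set $\{I\mid S_I\in\bV\}$ is Borel. Neither $\Omega_0$ nor the list of names of the generators of $N_0$ depends on $I$. The effect of a given word in these generators and their inverses on a given point depends on finitely many instances of $\prec$. So the equality of two given words in $N_0$, or the vanishing of one, is a closed condition on $I$.

The elements of $S_I$ are the values of the expressions
$$\sigma^g,\qquad 0,\qquad [g,1,h],\qquad [g,(\iota,f_\iota w\ep_\kappa,\kappa),h],$$
where $w$ is such a word. These expressions form a countable set independent of $I$. An equality between products of them is a Boolean combination of the closed conditions above. Quantifiers over $S_I$ become countable unions and intersections. Hence the truth in $S_I$ of any first-order sentence is a Borel condition on $I$. The claim follows, since $\bV$ is defined by countably many such sentences.

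Suppose now that $\bV_1,\bV_2,\dots$ were a family as in the statement. Then $T\notin\ev(S_I)$ would hold if and only if $S_I\in\bV_n$ for some $n$ with $T\notin\bV_n$. By the claim and Proposition \ref{wellorder}, the well orders on $\N$ would form a Borel set, which is false.
\end{proof}

A regular semigroup weakly generated by a countable set is countable. So Theorem \ref{nolaws} covers, in particular, any notion of identity given by pairs of elements of such a semigroup, which answers the question raised in \cite[Section 8]{ol1}. The obstruction to (B2) needs no countability assumption.

\begin{teor}\label{nolattice}
There are e-varieties $\bV_1\supseteq\bV_2\supseteq\cdots$ and an e-variety $\bW$, generated by a finite monoid, such that
$$\bW\vee\bigcap_n\bV_n\ \neq\ \bigcap_n(\bW\vee\bV_n).$$
Hence the lattice of e-varieties is not dually algebraic. It is not dual to any family of subsets of a set that is closed under arbitrary intersections and unions of chains, such as the family of congruences of an algebra that are invariant under a given set of endomorphisms.
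\end{teor}

\begin{proof}
Let $I_n=\{1,\dots,n\}$ be ordered by $n\prec\cdots\prec2\prec1$, and set
$$\bV_n=\ev\{S'_{I_m}\mid m\geq n\}.$$
Let $M_0$ be the monoid $\{0,1\}$, marked by $m_{100}=0$ and $m_g=1$ for the other $g\in\Delta$. Set $\bW=\ev(\wh{M_0})$.

We show first that $T\in\bW\vee\bV_n$ for all $n$. Consider the system $\Sigma_0'$ of $I_n$. The homomorphism $M(\Sigma_0')\times M_0\to M(\Sigma_0')$ given by $(v,1)\mapsto v$ and $(v,0)\mapsto0$ sends the mark of index $100$ to $0$ and preserves the other marks. Its image is therefore the marked monoid of the system obtained from $\Sigma_0'$ by keeping its inverse monoid and resetting $\tau_2=0$. Apply (S) without deleting colours, and then restrict to $\Omega_0$ by (H). The result is $\Sigma_0$. So $S_{I_n}\in\bW\vee\bV_n$ by Lemma \ref{functor}, and $T\in\bW\vee\bV_n$ by Proposition \ref{wellorder}.

Next, consider the class
$$\mathbf U=\bigcap_{j\geq1}(\bL_j\cap\bA_{j+1,j}).$$
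It is an e-variety by Corollary \ref{sequence}, and it does not contain $T$. The marked monoid $M_0$ is rigid, and in it $p=z=u_j=1$ for all $j\geq1$. Thus $\bW\subseteq\mathbf U$ by Lemma \ref{rigid}.

The class $\bL_0\cap\bA_{0,0}$ is also an e-variety by Corollary \ref{sequence}. So Lemma \ref{membership}.$(iv)$ gives $\bV_j\subseteq\bL_0\cap\bA_{0,j}$, and then $\bV_j\subseteq\bL_j$ by Lemma \ref{laws}.$(iii)$. Moreover, $\bV_j\subseteq\bA_{j+1,j}$ by Lemma \ref{membership}.$(ii)$. Hence $\bigcap_n\bV_n\subseteq\mathbf U$, and $T\notin\bW\vee\bigcap_n\bV_n$.

Finally, $a\wedge\bigvee_na_n=\bigvee_n(a\wedge a_n)$ holds for ascending chains in every algebraic lattice, and in every family of sets as in the statement. We have shown that the dual law fails for e-varieties.
\end{proof}

We end with (B3), by showing that Proposition \ref{countable} cannot be improved.

\begin{teor}\label{nohsp}
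For each countable ordinal $\alpha$ there is a countable regular monoid $S$ such that, for $\bK=\{S\}$, the finite monoid $T$ belongs to $\ev(\bK)$ but not to $\bK_\alpha$. If $\alpha$ is finite, then $S$ can be chosen finite. Thus $\omega_1$ is the least ordinal $\alpha$ such that $\ev(\bK)=\bK_\alpha$ for all classes $\bK$.
\end{teor}

\begin{proof}
Let $I=\{i_\gamma\mid\gamma\leq\alpha+1\}$ be a well order of type $\alpha+2$, listed increasingly, and let $S=S_I$. Then $T\in\ev(\bK)$ by Proposition \ref{wellorder}. We prove by induction on $\beta$ that
$$\bK_\beta\subseteq\bL_{i_\gamma}\qquad\text{whenever }\beta<\gamma\leq\alpha+1.$$
For $\beta=0$ this is Lemma \ref{membership}.$(iii)$. Let $\beta>0$. By the induction hypothesis, all $\bK_{\beta'}$ with $\beta'<\beta$ are contained in $\bL_{i_\beta}$. They are also contained in the e-variety $\bA_{i_\beta,i_\gamma}$, since $S$ belongs to it. So Lemma \ref{laws} gives $\bK_\beta\subseteq\bL_{i_\gamma}$. In particular $\bK_\alpha\subseteq\bL_{i_{\alpha+1}}$, and so $T\notin\bK_\alpha$. The last statement now follows from Proposition \ref{countable}.
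\end{proof}

\section{Some questions for future research}

The candidate for a free object in an e-variety $\bV$ proposed in \cite{ol1} is a semigroup in $\bV$, weakly generated by $X$, to which every mapping from $X$ into a member of $\bV$ extends. Our results show that such objects cannot yield a Birkhoff-type theorem for all e-varieties, but they do not decide whether these objects always exist. If one exists in $\ev(\PT_6)$ for $|X|=1$, then it maps onto the semigroup $L$ of Section 4. It is then infinite, and by Theorem \ref{finite} it lies outside $\HSP(\PT_6)$.

Two questions concern a single finite regular semigroup $S$. Theorem \ref{nohsp} shows that no integer bounds the number of iterations of $\HSP$ for all such $S$, but we do not know whether each $S$ needs only finitely many. We also do not know whether one can decide if a given finite regular semigroup belongs to $\ev(S)$. The usual algorithm for varieties relies on (B3) and on the finiteness of finitely generated free algebras, and neither is available here.

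\end{document}
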